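\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools,geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\cxymatrix}[1]{\vcenter{\xymatrix{#1}}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\row}[2]{[\,#1\;\;#2\,]}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\op}{\oplus}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\proj}{\mathrm{proj}}

\begin{document}

\title{A short proof of the lifting criterion for good morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

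\begin{abstract}
Christensen and Frankland proved that a commutative square in a triangulated category has a diagonal lift exactly when the zero map between the cofibres is a good fill-in, and exactly when the rotated map of triangles is Verdier good. We give a short proof directly from the axioms. Each of the two conditions factors the square through a split inclusion, in a way that yields a lift. Each converse comes from one shear automorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the lifting criterion of Christensen and Frankland~\cite{CF}, which detects diagonal lifts of a commutative square in a triangulated category by means of the induced maps on cofibres.

The statement needs some terminology. Consider a diagram
\begin{equation}\label{eq:map}
\cxymatrix{
X \ar[r]^-{u} \ar[d]_f & Y \ar[d]^g \ar[r]^-{v} & Z \ar@{-->}[d]^h \ar[r]^-{w} & \Si X \ar[d]^{\Si f} \\
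X' \ar[r]_-{u'} & Y' \ar[r]_-{v'} & Z' \ar[r]_-{w'} & \Si X'
}
\end{equation}
with exact rows and $gu = u'f$. If $h$ makes the other two squares commute, it is called a \Def{fill-in}, and $(f,g,h)$ is a \Def{map of triangles}. Neeman~\cite{N91} calls such a map \Def{good} when its mapping cone is exact (Definition~\ref{def:good}). In~\cite{CF} it is called \Def{Verdier good} when $h$ comes from a pair of octahedra on the two sides of the left square (Definition~\ref{def:verdier}). A \Def{lift} is a map $k \colon Y \to X'$ with $ku = f$ and $u'k = g$.

\begin{thm*}[Corollary~\ref{cor:lifting}; {\cite[Corollary~7.7]{CF}}]
For the solid diagram~\eqref{eq:map} in any triangulated category, the following conditions are equivalent.
\begin{enumerate}
\item The left square has a lift.
\item Zero is a fill-in, and $(f,g,0)$ is good.
\item Zero is a fill-in, and the map $(0,f,g)$ between the rotated triangles is Verdier good.
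\end{enumerate}
\end{thm*}

Our proof rests on one observation, Lemma~\ref{lem:split}: to find a lift, it is enough to map $Y$ into some larger object $X' \op B$, provided that the map from $X' \op B$ to $Y'$ is killed by $v'$. Condition~(2) supplies such a factorization with $B = Y$, and condition~(3) supplies one with $B = Z$. In the other direction, a lift gives a shear of $X' \op Y$ that splits the mapping cone, and a shear of $X' \op Z$ that corrects an \emph{arbitrary} pair of octahedra to the required pair.

The only earlier proof we know is the original one, which treats the two conditions by different methods. For~(2), it compares the mapping cone with a direct sum through a $2 \times 2$ matrix of maps, proves that one entry is an isomorphism, and inverts that entry \cite[Theorem~4.3]{CF}. For~(3), it passes through nullhomotopies and constructs both octahedra explicitly \cite[Proposition~7.4]{CF}. This takes a normal form for chain homotopies \cite[Lemma~7.1]{CF}, a description of good maps $(1,g,h)$ by homotopy cartesian squares \cite[Proposition~6.9]{CF}, and Neeman's theorem that good fill-ins exist \cite[Theorem~1.8]{N91}. The proof below uses none of these three results, and it has no invertibility argument and no octahedron to construct by hand.

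Several ingredients are borrowed. Applying (TR3) to the diagonal map in the mapping cone, and reading off the equations of the octahedra over a split triangle, are both steps of the proof in~\cite{CF}. The first shear is a case of Neeman's observation that homotopic maps have isomorphic cones. The second is the case we need of his observation that Verdier's fill-in can be altered by a ``lightning flash'' \cite[Lemma~2.1]{N91}, which is recorded in \cite[Lemma~3.6]{CF} and applied there to other classes of maps. We verify both shears on the spot. Our contribution is to reduce both conditions to Lemma~\ref{lem:split}, and to use that lemma a second time so that a shear replaces the construction of the octahedra. For related work on good morphisms, see \cite{M} and \cite{ZLZ}.

\subsection*{Open questions}

Christensen and Frankland ask whether Verdier goodness survives rotation, which would allow (3) to be stated for $(f,g,0)$ itself. Our argument does not decide this.

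\subsection*{Organization}

Section~\ref{se:split} contains the lemma. Section~\ref{se:good} proves that (1) is equivalent to~(2), and Section~\ref{se:verdier} that (1) is equivalent to~(3).

\subsection*{Conventions}

``Triangle'' means exact triangle, and we identify $\Si\Si^{-1}$ and $\Si^{-1}\Si$ with the identity. Matrices act on columns. For a sum $X' \op B$, we write $\inc$ for the inclusion of $X'$ and $\proj$ for the projection onto $B$. Besides the axioms (TR1)--(TR4), we use only the following standard facts \cite[Chapter~1]{N01}: the functors $[U,-]$ and $[-,U]$ take triangles to long exact sequences; a direct sum of two triangles is a triangle; and two triangles on the same first map are isomorphic by a map of the form $(1,1,s)$.

\section{Factoring through a split inclusion}\label{se:split}

In this section we prove the lemma that produces all of our lifts. The notation is that of~\eqref{eq:map}.

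Observe first that zero is a fill-in precisely when $v'g = 0$ and $(\Si f)w = 0$. If there is a lift, both equations hold, since $g$ factors through $u'$ and $f$ factors through $u$. We may therefore assume that zero is a fill-in when proving either equivalence.

\begin{lem}\label{lem:split}
Let $B$ be any object, and let $Y \xrightarrow{\al} X' \op B \xrightarrow{\be} Y'$ be maps such that
\[
\al u = \inc\, f, \qquad \be\, \inc = u' \qquad\text{and}\qquad v'\be = 0 .
\]
Then there is a map $k \colon Y \to X'$ with $ku = f$ and $u'k = \be\al$. In particular, if $\be\al = g$, then $k$ is a lift.
\end{lem}

\begin{proof}
Write $\be = \row{u'}{b}$. Since $v'b = 0$, we have $b = u'c$ for some $c \colon B \to X'$. Take $k = \row{1}{c}\,\al$. Then $ku = \row{1}{c}\,\inc\, f = f$ and $u'k = \be\al$.
\end{proof}

\section{Good morphisms}\label{se:good}

In this section we recall Neeman's definition and prove the first equivalence.

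\begin{defn}\label{def:good}
The map of triangles~\eqref{eq:map} is \Def{good} if its \Def{mapping cone}
\[
\xymatrix@C+2pc{
X' \op Y \ar[r]^-{\smat{u' & g \\ 0 & -v}}
& Y' \op Z \ar[r]^-{\smat{v' & h \\ 0 & -w}}
& Z' \op \Si X \ar[r]^-{\smat{w' & \Si f \\ 0 & -\Si u}}
& \Si X' \op \Si Y
}
\]
is exact.
\end{defn}

\begin{thm}\label{th:good}
Suppose that zero is a fill-in in~\eqref{eq:map}. Then $(f,g,0)$ is good if and only if there is a lift.
\end{thm}

\begin{proof}
The bottom row of the diagram
\[
\xymatrix@C+2pc{
Y \ar[r]^-{-v} \ar@{-->}[d]_{\sigma}
& Z \ar[r]^-{-w} \ar[d]^{\smat{0 \\ 1}}
& \Si X \ar[r]^-{-\Si u} \ar[d]^{\smat{0 \\ 1}}
& \Si Y \ar@{-->}[d]^{\Si\sigma} \\
X' \op Y \ar[r]_-{\smat{u' & g \\ 0 & -v}}
& Y' \op Z \ar[r]_-{\smat{v' & 0 \\ 0 & -w}}
& Z' \op \Si X \ar[r]_-{\smat{w' & \Si f \\ 0 & -\Si u}}
& \Si X' \op \Si Y
}
\]
is the mapping cone. The top row is exact, being a rotation of $(u,v,w)$ with two signs changed, and the middle square commutes.

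($\Longrightarrow$) If the cone is exact, then (TR3), after rotation, provides $\sigma$. The left and right squares give
\[
\row{u'}{g}\,\sigma = 0 \qquad\text{and}\qquad \sigma u = \smat{-f \\ u}.
\]
Put $\al = \smat{0 \\ 1} - \sigma$ and $\be = \row{u'}{g}$. Then $\al u = \smat{f \\ 0}$, $v'\be = 0$ and $\be\al = g$, so Lemma~\ref{lem:split} gives a lift.

($\Longleftarrow$) Given a lift $k$, let $s$ be the shear $\smat{1 & k \\ 0 & 1}$ of $X' \op Y$. Then
\[
\smat{u' & g \\ 0 & -v} = \smat{u' & 0 \\ 0 & -v}\, s
\qquad\text{and}\qquad
(\Si s) \smat{w' & \Si f \\ 0 & -\Si u} = \smat{w' & 0 \\ 0 & -\Si u}.
\]
So $(s,1,1)$ is an isomorphism from the cone to the direct sum of the triangles $(u',v',w')$ and $(-v,-w,-\Si u)$.
\end{proof}

\section{Verdier good morphisms}\label{se:verdier}

In this section we recall the construction used by Verdier in \cite[Proposition~1.1.11]{BBD}, and prove the second equivalence.

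Given three triangles on maps $p$, $qp$ and $q$, forming the rows below, an \Def{octahedron} on $(p,q)$ is a pair $(\al,\be)$ such that
\[
\xymatrix@R-0.4pc{
P \ar[r]^-{p} \ar@{=}[d] & Q \ar[r]^-{p'} \ar[d]^{q} & C \ar[r]^-{p''} \ar@{-->}[d]^{\al} & \Si P \ar@{=}[d] \\
P \ar[r]^-{qp} \ar[d]_{p} & R \ar[r]^-{i} \ar@{=}[d] & A \ar[r]^-{j} \ar@{-->}[d]^{\be} & \Si P \ar[d]^{\Si p} \\
Q \ar[r]^-{q} & R \ar[r]^-{q'} & D \ar[r]^-{q''} & \Si Q
}
\]
commutes and $C \xrightarrow{\al} A \xrightarrow{\be} D \xrightarrow{(\Si p')q''} \Si C$ is exact. Axiom (TR4) says that an octahedron exists for any choice of the three rows.

\begin{defn}[{\cite[Definition~3.1]{CF}}]\label{def:verdier}
The map of triangles~\eqref{eq:map} is \Def{Verdier good} if $h = \be_2\al_1$ for some octahedra $(\al_1,\be_1)$ on $(u,g)$ and $(\al_2,\be_2)$ on $(f,u')$. Here the two octahedra have the same middle row, and the triangles on $u$ and $u'$ are the rows of~\eqref{eq:map}.
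\end{defn}

\begin{rem}\label{rem:transport}
An octahedron $(\al,\be)$ can be transported along any isomorphism $s$ out of $A$: the pair $(s\al, \be s^{-1})$ is an octahedron with middle row $(qp,\, si,\, js^{-1})$. Transporting both octahedra of Definition~\ref{def:verdier} along the same $s$ leaves $\be_2\al_1$ unchanged, so we may prescribe their common middle row.
\end{rem}

\begin{thm}\label{th:verdier}
Suppose that zero is a fill-in in~\eqref{eq:map}. Then the map $(0,f,g)$ between the rotated triangles is Verdier good if and only if there is a lift.
\end{thm}

\begin{proof}
The relevant octahedra are $(\al_1,\be_1)$ on $(-\Si^{-1}w,\, f)$ and $(\al_2,\be_2)$ on $(0,\, -\Si^{-1}w')$. Both composites are the zero map $\Si^{-1}Z \to X'$, so we take the common middle row to be the split triangle. For any such pair of octahedra, the upper half of the first and the lower half of the second form a commutative diagram
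\[
\xymatrix@C+1.2pc@R-0.4pc{
\Si^{-1}Z \ar[r]^-{-\Si^{-1}w} \ar@{=}[d] & X \ar[r]^-{u} \ar[d]^{f} & Y \ar[r]^-{v} \ar[d]^{\al_1} & Z \ar@{=}[d] \\
\Si^{-1}Z \ar[r]^-{0} \ar[d]_{0} & X' \ar[r]^-{\inc} \ar@{=}[d] & X' \op Z \ar[r]^-{\proj} \ar[d]^{\be_2} & Z \ar[d]^{0} \\
\Si^{-1}Z' \ar[r]_-{-\Si^{-1}w'} & X' \ar[r]_-{u'} & Y' \ar[r]_-{v'} & Z' .
}
\]
Three of its squares are the hypotheses of Lemma~\ref{lem:split}. Hence there is a map $k_0 \colon Y \to X'$ with
\begin{equation}\label{eq:k0}
k_0 u = f \qquad\text{and}\qquad u'k_0 = \be_2\al_1 .
\end{equation}

($\Longrightarrow$) If the octahedra can be chosen with $\be_2\al_1 = g$, then $k_0$ is a lift.

($\Longleftarrow$) Let $k$ be a lift. By (TR4), choose any pair of octahedra as above, and take $k_0$ as in~\eqref{eq:k0}. Since $(k - k_0)u = 0$, we have $k - k_0 = tv$ for some $t \colon Z \to X'$. The shear
\[
s = \smat{1 & t \\ 0 & 1} = 1 + \inc\; t\; \proj
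\]
of $X' \op Z$ satisfies $s\,\inc = \inc$ and $\proj\, s^{-1} = \proj$. By Remark~\ref{rem:transport}, $(s\al_1, \be_1 s^{-1})$ is therefore an octahedron with the same three rows as $(\al_1,\be_1)$. Keeping the second octahedron as it is, we get
\[
\be_2 (s\al_1) = \be_2\al_1 + (\be_2\,\inc)\, t\, (\proj\,\al_1) = u'k_0 + u'tv = u'k = g ,
\]
so $(0,f,g)$ is Verdier good.
\end{proof}

\begin{cor}[Lifting criterion]\label{cor:lifting}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of the introduction are equivalent.
\end{cor}

\begin{proof}
Each of the three implies that zero is a fill-in, so Theorems~\ref{th:good} and~\ref{th:verdier} apply.
\end{proof}

\begin{rem}
Lemma~\ref{lem:split} also shows directly that a lift exists whenever $[Z,Z'] = 0$, which is deduced in \cite[Corollary~4.7]{CF} from the existence of good fill-ins. Indeed, the fill-in given by (TR3) must be zero, so $(\Si f)w = 0$ and $f = au$ for some $a \colon Y \to X'$. Then $(g - u'a)u = 0$, so $g = u'a + bv$ for some $b \colon Z \to Y'$. As $v'b$ lies in $[Z,Z'] = 0$, the lemma applies with $\al = \smat{a \\ v}$ and $\be = \row{u'}{b}$.
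\end{rem}

\end{document}
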